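\documentclass[11pt,a4paper,leqno]{article}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\newlist{conditions}{enumerate}{1}
\setlist[conditions]{label=\normalfont(\alph*)}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CB}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PB}{\mathbb{P}}
\newcommand{\SB}{\mathbb{S}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\OC}{\mathcal{O}}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\Sq}{Sq}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Sing}{Sing}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title{\bf Cobordism and approximation of submanifolds\\ by nonsingular affine varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

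\begin{document}
\maketitle

\begin{abstract}
Let $X$ be a nonsingular complex affine variety defined over $\R$, and let $M$ be a compact smooth submanifold of its real part. We prove that $M$ can be approximated by real parts of nonsingular closed subvarieties of $X$ if and only if it is cobordant, inside the real part of $X$, to one such real part. There is no restriction on $X$, on the dimension of $M$, or on its normal bundle. The approximating subvarieties are nonsingular at all their complex points and are rationally equivalent to the initial one. We deduce a theorem on inverse images and an approximation result for maps into spheres. We also show that a nonsingular real algebraic subset of $X$ can fail the condition, even up to homology.
\end{abstract}

\section{Introduction and main results}\label{sec-1}

The problem of moving a compact smooth submanifold onto an algebraic one goes back to Nash \cite{N} and Tognoli \cite{To}. When the ambient variety may be enlarged, the answer is given by bordism theory, cf.\ \cite{AK1}. Kucharz and Kurdyka \cite{KK} asked what happens when it may not. Their Approximation Conjecture predicts that a compact submanifold of a nonsingular real algebraic variety can be approximated by nonsingular Zariski locally closed subvarieties whenever the bordism class of its inclusion is algebraic. They showed that this would describe completely the maps into spheres which are limits of nice continuous rational maps.

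For Zariski closed subvarieties, two things have been learned since. Benoist \cite{Be} proved that the bordism condition is sufficient below the middle dimension but not in general; see also \cite{Ba2}. Banecki \cite{Ba1} proved that every compact smooth submanifold of $\R^n$ can be approximated by real parts of algebraic subsets of $\CB^n$ which are nonsingular at all their complex points. Here we study approximation in this strong sense, with $\CB^n$ replaced by an arbitrary nonsingular affine variety, and show that it is governed by embedded cobordism. The proofs are collected in Section~\ref{sec-2}.

Unless they are called real algebraic, varieties are complex algebraic varieties of pure dimension defined over $\R$. Subvarieties, subschemes and morphisms are defined over $\R$ as well. Subvarieties and subschemes are closed, and may be reducible or empty. The set of real points of $X$, with the Euclidean topology, is denoted by $X(\R)$ and called the \emph{real part} of $X$. A variety is \emph{nonsingular} if it is nonsingular at every complex point. The term \emph{real algebraic variety} means an affine real algebraic variety in the sense of \cite{BCR}.

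Let $V$ be a smooth manifold and let $M$ be a compact smooth submanifold of codimension $c\geq 1$. Submanifolds have no boundary unless one is mentioned. We say that $M$ is \emph{$\varepsilon$-isotopic} to a member of a given class of subsets of $V$ if there are smooth embeddings $M\to V$, arbitrarily close to the inclusion in the $\C^\infty$ topology, whose images belong to that class. Two compact codimension $c$ submanifolds $M_0$, $M_1$ are \emph{cobordant in $V$} if there is a compact smooth submanifold of $V\times[0,1]$, with boundary $M_0\times\{0\}\cup M_1\times\{1\}$, which is a product near both ends. This is the L-equivalence of Thom \cite{Th}. For compact $V$, the equivalence classes correspond to the homotopy classes of maps from $V$ into the Thom space $MO(c)$.

Our main result is the following.

\begin{theorem}\label{th-1-1}
Let $X$ be a nonsingular affine variety. For a compact smooth codimension $c$ submanifold $M$ of $X(\R)$, the following conditions are equivalent:
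\begin{conditions}
\item $M$ is $\varepsilon$-isotopic to the real part of a nonsingular codimension $c$ subvariety of $X$.
\item $M$ is isotopic to the real part of a nonsingular codimension $c$ subvariety of $X$.
\item $M$ is cobordant in $X(\R)$ to $Z(\R)$, where $Z$ is a nonsingular codimension $c$ subvariety of $X$ with compact real part.
\item $M$ is cobordant in $X(\R)$ to $Z(\R)$, where $Z$ is a codimension $c$ local complete intersection subscheme of $X$ which has compact real part and is nonsingular at its real points.
\end{conditions}
If $Z$ is as in {\normalfont(c)} or {\normalfont(d)}, then the subvarieties in {\normalfont(a)} can be chosen rationally equivalent to $Z$.
\end{theorem}

The choice $Z=\varnothing$ is allowed, and it gives a statement with a purely topological hypothesis.

\begin{corollary}\label{cor-1-2}
Let $X$ be a nonsingular affine variety. Every compact smooth submanifold of $X(\R)$ which is cobordant in $X(\R)$ to the empty set is $\varepsilon$-isotopic to the real part of a nonsingular subvariety of $X$. In particular, this holds for the boundary of any compact smooth submanifold with boundary of $X(\R)$.
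\end{corollary}

The assumption that $X$ is affine cannot be dropped.

\begin{example}\label{ex-1-3}
Akbulut and King found a copy of $\PB^{10}(\R)\times\SB^1$ in $\PB^{20}(\R)$ which is not isotopic to the real part of any nonsingular subvariety of $\PB^{20}$, cf.\ \cite{AK3} and \cite[Section~4]{A}. It bounds an embedded copy of the product of $\PB^{10}(\R)$ with a disc. By Corollary~\ref{cor-1-2}, it is $\varepsilon$-isotopic to the real part of a nonsingular subvariety of $\PB^{20}\setminus H$, for every hypersurface $H$ without real points.
\end{example}

For $X(\R)$ compact, Theorem~\ref{th-1-1} says that the submanifolds satisfying (a) are described by a subset of the homotopy set $[X(\R),MO(c)]$. The next result shows that these subsets are preserved by pullback under morphisms. It also supplies elements of them from morphisms on which no transversality is imposed.

\begin{theorem}\label{th-1-4}
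Let $X$ be a nonsingular affine variety with compact real part, let $Y$ be a nonsingular quasiprojective variety, and let $W$ be a nonsingular codimension $c$ subvariety of $Y$. Let $\psi\colon X(\R)\to Y(\R)$ be a smooth map transverse to $W(\R)$. If $\psi$ is homotopic to the restriction of a morphism $X\to Y$, then $\psi^{-1}(W(\R))$ is $\varepsilon$-isotopic to the real part of a nonsingular codimension $c$ subvariety of $X$.
\end{theorem}

For homogeneous targets, a map homotopic to a regular map is a limit of regular maps, by a theorem of Bochnak and Kucharz \cite{BK}. In Theorem~\ref{th-1-4} the target is arbitrary, so $\psi$ itself need not have any algebraic approximation.

In the setting of \cite{KK} we obtain the following. Recall that a continuous map $\varphi$ from a real algebraic variety into the unit sphere $\SB^p$ is a \emph{nice continuous rational map} if it is regular outside a Zariski closed, Zariski nowhere dense set whose image under $\varphi$ is not all of $\SB^p$.

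\begin{corollary}\label{cor-1-5}
Let $V$ be a nonsingular real algebraic variety.
\begin{conditions}
\item If a compact smooth submanifold of $V$ is cobordant in $V$ to a compact nonsingular Zariski closed subvariety, then it is $\varepsilon$-isotopic to such a subvariety.
\item Assume that $V$ is compact, and let $\varphi\colon V\to\SB^p$ be a smooth map. If the inverse image of some regular value of $\varphi$ is cobordant in $V$ to a nonsingular Zariski closed subvariety, then $\varphi$ is a uniform limit of nice continuous rational maps.
\end{conditions}
\end{corollary}

Part (a) was known for a submanifold with trivial normal bundle which is isotopic to a subvariety, cf.\ \cite[Lemma~2.4]{KK}. A related cobordism criterion, for immersions in $\R^n$, is due to Akbulut and King \cite{AK2}. Neither result controls the complex points. In part (b), neither the subvariety nor the cobordism has to be framed.

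In Corollary~\ref{cor-1-5} one is free to delete non-real points, whereas in Theorem~\ref{th-1-1} the variety $X$ is fixed. By Banecki's theorem this makes no difference for $X=\CB^n$. In general it does.

\begin{theorem}\label{th-1-6}
There exist a nonsingular affine variety $X$ with compact real part and a nonsingular Zariski closed real algebraic subvariety $M$ of $X(\R)$, of codimension $2$, such that no nonsingular codimension $2$ subvariety of $X$ has real part homologous to $M$ modulo~$2$.
\end{theorem}

\begin{remark}\label{rem-1-7}
Theorem~\ref{th-1-1} reduces approximation to finding one algebraic representative of a cobordism class. We do not determine in general which classes have one, and we do not decide the Approximation Conjecture as stated in \cite{KK}, which allows locally closed subvarieties. For $X=\CB^n$ every class has a representative, by \cite{Ba1}; that result is neither used nor reproved here. We do not know whether the same holds for the quadric $z_0^2+\cdots+z_n^2=1$.
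\end{remark}

The proof of Theorem~\ref{th-1-1} cuts a cobordism into steps, each of which changes $c$ local equations in a small region. A subvariety is a complete intersection outside a hypersurface avoiding that region. We perturb its equations there by terms vanishing to third order on the hypersurface, and check that this creates no new points and no singularities on the hypersurface. The operation is a form of linkage \cite{PS}, which was applied to real approximation by Benoist \cite{Be}. The part of the complete intersection residual to the subvariety is never moved, and for this reason no bound on the dimension is needed.

\section{Proofs}\label{sec-2}

Let $X\subseteq\CB^N$ be a nonsingular affine variety and let $A$ be the ring of polynomial functions on $X$ with real coefficients. Elements of $A^c$ are regarded as columns, and $(f)$ is the ideal generated by the entries of $f$. We write $|\cdot|$ for Euclidean norms.

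Let $Z$ be a codimension $c$ local complete intersection in $X$, with ideal $I\subseteq A$. We fix a column $g$ whose entries generate $I$. A \emph{chart} for $Z$ is a pair $(f,h)$, with $f\in I^c$ and $h\in A$, such that
\begin{equation*}
hI\subseteq(f),\qquad h\geq 0\ \text{ on } X(\R),
\end{equation*}
and $h$ does not vanish identically on any irreducible component of $Z$. In particular, $f$ generates $I$ on the set $\{h\neq0\}$.

\begin{lemma}\label{lem-2-1}
Let $S\subseteq Z$ be a finite set meeting every irreducible component of $Z$.
\begin{conditions}
\item Let $a$ be a matrix over $A$ with $ag\in I^c$. After adding to $a$ an arbitrarily small real constant matrix, $f=ag$ generates $I$ at every point of $S$.
\item Let $K\subseteq X(\R)$. If $f\in I^c$ generates $I$ at every point of $S\cup K$, then there is a chart $(f,h)$ such that $h$ has no zero on $S\cup K$.
\end{conditions}
\end{lemma}

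\begin{proof}
At a point of $Z$, the entries of $g$ span the $c$-dimensional fibre of the module $I$. By Nakayama's lemma, the constant matrices which fail in (a) lie in a proper complex algebraic subset of the space of matrices. Its real points are nowhere dense, which gives (a).

For (b), let $h_1,\ldots,h_r$ generate the annihilator of $I/(f)$. They have no common zero on $S\cup K$. We take $h=\sum\lambda_ih_i^2$ with general positive real numbers $\lambda_i$.
\end{proof}

Given a chart $(f,h)$ and $t\in A^c$, let $Z_t$ be the subscheme of $X$ defined by the ideal
\begin{equation*}
I_t=\{\,u\in A\mid h^ku\in(f-h^3t)\text{ for some }k\geq0\,\}.
\end{equation*}
On $\{h\neq0\}$ it is given by the equation $f=h^3t$. The next lemma describes it along $\{h=0\}$.

\begin{lemma}\label{lem-2-2}
The sets $Z_t\cap\{h=0\}$ and $Z\cap\{h=0\}$ are equal. At each of their points, $Z_t$ is a codimension $c$ local complete intersection with the same Zariski tangent space as $Z$. Furthermore, $Z_0=Z$, and if $Z_t$ has pure codimension $c$, then it is rationally equivalent to $Z$.
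\end{lemma}

\begin{proof}
Let $x$ be a point of $X$ with $h(x)=0$, and let $\OC$ be the local ring of $X$ at $x$.

Suppose first that $x\notin Z$. Then $I\OC=\OC$, so $h=qf$ for some row $q$ over $\OC$. Hence
\begin{equation}\label{eq-1}
h\,(1-h^2qt)=q\,(f-h^3t).
\end{equation}
Thus $I_t\OC$ contains the unit $1-h^2qt$, and $x\notin Z_t$.

Now suppose that $x\in Z$. Let $v=(v_1,\ldots,v_c)$ be a regular sequence generating $I\OC$, written as a column. There are $c\times c$ matrices $P$, $Q$ over $\OC$ with
\begin{equation*}
f=Pv,\qquad hv=Qf.
\end{equation*}
Each row of $QP-h\,\Id$ is a relation among the $v_i$. Since $v$ is a regular sequence, the entries of such a relation lie in $(v)$. Therefore $QP=h\,\Id+\sum v_iC_i$ for some matrices $C_i$ over $\OC$. Set
\begin{equation*}
v_t=v-h^2Qt.
\end{equation*}
Then
\begin{gather}
hv_t=Q\,(f-h^3t),\label{eq-2}\\
QP\equiv h\Bigl(\Id+h\sum_i(Qt)_iC_i\Bigr)\pmod{(v_t)}.\label{eq-3}
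\end{gather}
The matrix in parentheses in \eqref{eq-3} is invertible over $\OC$, so $Q$ is invertible over $(\OC/(v_t))[1/h]$. It follows from \eqref{eq-2} that $v_t$ and $f-h^3t$ generate the same ideal of $\OC[1/h]$.

The ideal $(v_t,h)=(v,h)$ has height $c+1$, because $h$ vanishes on no component of $Z$. As $\OC$ is regular, the entries of $v_t$ followed by $h$ form a regular sequence. In particular, $h$ is not a zero divisor modulo $(v_t)$, and hence
\begin{equation*}
I_t\OC=(v_t).
\end{equation*}
Since $v_t\equiv v$ modulo $h^2$, the maps $v_t$ and $v$ have the same value and the same differential at $x$. This proves the assertions about $\{h=0\}$. It also shows that $Z_0=Z$.

Finally, apply the construction to $Z\times\CB\subseteq X\times\CB$, with $st$ in place of $t$, where $s$ is the coordinate on $\CB$. We get a subscheme $\mathcal Z$ of $X\times\CB$ which is locally defined by $c$ equations, namely $f-sh^3t$ or $v-sh^2Qt$. Its fibres over $s=0$ and $s=1$ are $Z$ and $Z_t$. If both have pure codimension $c$, then near these fibres $\mathcal Z$ is a codimension $c$ local complete intersection, and the fibres are Cartier divisors on it. The cycle formed by the components of $\mathcal Z$ meeting them gives the rational equivalence.
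\end{proof}

Observe that $q$, $v$, $P$, $Q$ and $C_i$ do not depend on $t$. They are defined, and \eqref{eq-1}--\eqref{eq-3} hold, on a Zariski neighborhood of $x$ which does not depend on $t$ either. If $x$ is real, they can be chosen real.

We now turn to the real points. Assume that $Z$ is nonsingular at its real points, and let $(f,h)$ be a chart. Call a smooth map $\tau\colon X(\R)\to\R^c$ \emph{admissible} if its support is a compact subset of $\{h>0\}$ and $f-h^3\tau$ is transverse to $0$ on $\{h>0\}$. The zero map is admissible. For admissible $\tau$, the set
\begin{equation*}
N_\tau=\{x\in X(\R)\mid h(x)>0,\ f(x)=h(x)^3\tau(x)\}\cup\bigl(Z(\R)\cap\{h=0\}\bigr)
\end{equation*}
coincides with $Z(\R)$ outside $\supp\tau$. It is therefore a closed smooth codimension $c$ submanifold of $X(\R)$.

\begin{lemma}\label{lem-2-3}
Let $\tau$ be admissible and let $x\in X(\R)$. There is a neighborhood $U$ of $x$ with the following property. Suppose that $t\in A^c$ tends to $\tau$ in the $\C^\infty$ topology near the closure of $U$. If $x\notin N_\tau$, then $Z_t(\R)\cap U$ is eventually empty. If $x\in N_\tau$, then $Z_t(\R)\cap U$ is eventually the zero set of a map $U\to\R^c$, and these maps converge in the $\C^\infty$ topology to a submersion with zero set $N_\tau\cap U$. The neighborhood $U$ can be taken arbitrarily small.
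\end{lemma}

\begin{proof}
If $h(x)>0$, we use the map $f-h^3t$. Assume that $h(x)=0$, so that $t$ tends to $0$ near $x$. If $x\notin Z$, then by \eqref{eq-1} the function $1-h^2qt$ vanishes on $Z_t$ in a fixed neighborhood of $x$, and it tends to $1$.

Let $x\in Z$. Choose a relatively compact neighborhood $U$, near whose closure $v$, $P$, $Q$, $C_i$ are defined, $\tau=0$, and $v$ is a submersion defining $Z(\R)$. By \eqref{eq-2}, the map $v_t$ vanishes on $Z_t(\R)\cap U$. Conversely, let $y\in U$ and $v_t(y)=0$. If $h(y)=0$, then $v(y)=0$, so $y\in Z_t$ by Lemma~\ref{lem-2-2}. If $h(y)\neq0$ and $t$ is small enough on $U$, then $Q(y)$ is invertible by \eqref{eq-3}, and \eqref{eq-2} gives $f(y)=h(y)^3t(y)$. Thus $Z_t(\R)\cap U$ is the zero set of $v_t$, which converges to $v$.
\end{proof}

\begin{lemma}\label{lem-2-4}
Assume that $Z(\R)$ is compact and $\tau$ is admissible. Then $N_\tau$ is $\varepsilon$-isotopic to a set $Z_t(\R)$, where $t\in A^c$ and $Z_t$ is nonsingular of codimension $c$ on $\{h\neq0\}$.
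\end{lemma}

\begin{proof}
The main task is to prevent real points of $Z_t$ from appearing far away. Choose $R$ such that $Z(\R)\cup\supp\tau\subseteq\{|x|<R\}$. We take
\begin{equation*}
t=t_0-Tf+e,\qquad T=\Bigl(\frac{x_1^2+\cdots+x_N^2}{4R^2}\Bigr)^k,
\end{equation*}
where $t_0\in A^c$ is a close $\C^\infty$ approximation of $\tau$ on $X(\R)\cap\{|x|\leq3R\}$, the integer $k$ is large, and $e\in\R^c$ is small. These choices are made in the order listed.

Write $hg=bf$, where $b$ is a matrix over $A$. Suppose that $x$ is a real point of $Z_t$ with $|x|\geq R$. Then $x\notin Z$, so $g(x)\neq0$, and $h(x)>0$ by Lemma~\ref{lem-2-2}. At $x$ we have
\begin{equation*}
(1+h^3T)f=h^3(t_0+e),\qquad h|g|\leq|b|\,|f|,
\end{equation*}
and consequently
\begin{equation}\label{eq-4}
h^{-2}+hT\leq\frac{|b|\,|t_0+e|}{|g|}.
\end{equation}

On the compact part of $X(\R)$ where $R\leq|x|\leq3R$, the functions $h$, $|b|$ and $1/|g|$ are bounded, and $\tau=0$. Hence \eqref{eq-4} is impossible there, for every $k$, once $t_0$ is close to $\tau$ and $e$ is small.

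On the part where $|x|\geq3R$, the continuous semialgebraic function $|b|(|t_0|+1)/|g|$ is at most $C|x|^l$ for some $C$ and $l$, cf.\ \cite[Proposition~2.6.2]{BCR}. By considering separately $h\leq T^{-1/3}$ and $h\geq T^{-1/3}$, we see that
\begin{equation*}
h^{-2}+hT\geq T^{2/3}=(|x|/2R)^{4k/3}.
\end{equation*}
For large $k$ this exceeds $C|x|^l$ whenever $|x|\geq3R$. So \eqref{eq-4} is impossible there too, provided that $|e|\leq1$. We conclude that $Z_t(\R)\subseteq\{|x|<R\}$.

As $k$ grows, $T$ tends to $0$ with all derivatives on the real points with $|x|\leq3R/2$. Hence $t$ can be made arbitrarily close to $\tau$ on that set. Cover $X(\R)\cap\{|x|\leq R\}$ by finitely many small neighborhoods as in Lemma~\ref{lem-2-3}. The implicit function theorem then shows that $Z_t(\R)$ is the graph, in a tubular neighborhood of $N_\tau$, of a $\C^\infty$-small section of the normal bundle.

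Finally, $Z_t\cap\{h\neq0\}$ is the fibre over $e$ of the morphism
\begin{equation*}
h^{-3}f-t_0+Tf\colon X\setminus\{h=0\}\to\CB^c.
\end{equation*}
Its critical values lie in a proper algebraic subset of $\CB^c$, and we choose $e$ outside this subset.
\end{proof}

Next we give the topological part of the argument. Let $M$ and $M'$ be compact codimension $c$ submanifolds of a smooth manifold $V$. We call $M'$ an \emph{elementary modification} of $M$ if there exist a compact set $K\subseteq V$, an open neighborhood $\Omega$ of $K$, and smooth maps $F,F'\colon\Omega\to\R^c$ transverse to $0$, such that
\begin{equation*}
M\cap\Omega=F^{-1}(0),\quad M'\cap\Omega=F'^{-1}(0),\quad M\setminus K=M'\setminus K,\quad F=F'\text{ on }\Omega\setminus K.
\end{equation*}

\begin{lemma}\label{lem-2-5}
If $M$ and $M'$ are cobordant in $V$, then $M'$ is obtained from $M$ by finitely many elementary modifications.
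\end{lemma}

\begin{proof}
Extend the cobordism by products to a closed submanifold $B$ of $V\times\R$. Choose a smooth compactly supported function $\chi\colon V\to[0,1]$ equal to $1$ on the projection of $B$. Every point of $V\times\R$ has a neighborhood in which $B$ is the zero set of a map into $\R^c$ transverse to $0$; away from $B$ a nonzero constant will do. Fix a metric, and choose $\delta>0$ such that every subset of $\supp\chi\times[-1,2]$ of diameter less than $\delta$ lies in one such neighborhood.

Write $\chi=\chi_1+\cdots+\chi_m$, where the $\chi_i$ are nonnegative smooth functions with compact supports of small diameter. For a large integer $r$, set
\begin{equation*}
\sigma_{lm+i}=(l\chi+\chi_1+\cdots+\chi_i)/r\qquad(0\leq l<r,\ 0\leq i\leq m).
\end{equation*}
Then $\sigma_0=0$ and $\sigma_{rm}=\chi$. Two consecutive functions $\sigma_{j-1}$, $\sigma_j$ differ only on one of the sets $K=\supp\chi_i$. Every $\sigma_j$ is within $1/r$ of a function $\lambda\chi$ with $0\leq\lambda\leq1$, and $\chi$ is uniformly continuous. So we can arrange that the union of the graphs of $\sigma_{j-1}$ and $\sigma_j$ over $K$ has diameter less than $\delta$.

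By Sard's theorem, the finitely many functions $(x,s)\mapsto s-\sigma_j(x)$ on $B$ have a common regular value $\eta$ arbitrarily close to $0$. The sets
\begin{equation*}
M_j=\{x\in V\mid(x,\sigma_j(x)+\eta)\in B\}
\end{equation*}
are compact submanifolds, with $M_0=M$ and $M_{rm}=M'$. Let $H$ be a map transverse to $0$ which defines $B$ near the graphs of $\sigma_{j-1}+\eta$ and $\sigma_j+\eta$ over $K$. On a neighborhood of $K$, the maps
\begin{equation*}
F(x)=H(x,\sigma_{j-1}(x)+\eta),\qquad F'(x)=H(x,\sigma_j(x)+\eta)
\end{equation*}
exhibit $M_j$ as an elementary modification of $M_{j-1}$.
\end{proof}

\begin{lemma}\label{lem-2-6}
Let $Z$ be a nonsingular codimension $c$ subvariety of $X$ with compact real part. Every elementary modification $M'$ of $Z(\R)$ is $\varepsilon$-isotopic to the real part of a nonsingular codimension $c$ subvariety rationally equivalent to $Z$.
\end{lemma}

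\begin{proof}
Let $K$, $\Omega$, $F$, $F'$ be as in the definition. The entries of $F$ generate the ideal of smooth functions on $\Omega$ vanishing on $Z(\R)$, and so do the entries of $g$. Indeed, this holds locally by the implicit function theorem, and then globally by a partition of unity. Thus
\begin{equation*}
F=\alpha g,\qquad g=\beta F
\end{equation*}
for some smooth matrices $\alpha$, $\beta$ on $\Omega$. Choose a matrix $a$ over $A$ uniformly close to $\alpha$ on $K$, and set $f=ag\in I^c$. On $\Omega$ we have
\begin{equation*}
f=GF,\qquad\text{where }G=\Id+(a-\alpha)\beta,
\end{equation*}
and $G$ is invertible near $K$. Hence $f$ has no zero on $K\setminus Z$, and its differential has rank $c$ at the points of $K\cap Z$. In other words, $f$ generates $I$ at every point of $K$. By Lemma~\ref{lem-2-1}, after a small change of $a$ there is a chart $(f,h)$ with $h>0$ on $K$.

Define $\tau=h^{-3}G(F-F')$ near $K$ and $\tau=0$ outside $K$. This map is smooth. The map $f-h^3\tau$ equals $GF'$ near $K$ and equals $f$ outside $K$. Therefore $\tau$ is admissible and $N_\tau=M'$.

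Let $Z_t$ be given by Lemma~\ref{lem-2-4}. It is nonsingular on $\{h\neq0\}$. By Lemma~\ref{lem-2-2}, it is also nonsingular along $\{h=0\}$ and rationally equivalent to $Z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-1-1}]
The implications (a)$\Rightarrow$(b)$\Rightarrow$(c)$\Rightarrow$(d) are clear.

Suppose that $Z$ is as in (d) and has a singular point $x$. By Lemma~\ref{lem-2-1}, there is a chart $(f,h)$ with $h(x)\neq0$. Apply Lemma~\ref{lem-2-4} with $\tau=0$. In view of Lemma~\ref{lem-2-2}, we obtain a local complete intersection $Z_t$, rationally equivalent to $Z$, such that $Z_t(\R)$ is isotopic to $Z(\R)$ and
\begin{equation*}
\Sing Z_t=\Sing Z\cap\{h=0\}\subsetneq\Sing Z.
\end{equation*}
Since $X$ is Noetherian, finitely many such steps lead to a nonsingular subvariety. Thus (d) implies (c), and the rational equivalence class is preserved.

Now suppose that $Z$ is as in (c). By Lemma~\ref{lem-2-5}, there is a chain of elementary modifications
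\begin{equation*}
Z(\R)=M_0,\ M_1,\ \ldots,\ M_r=M.
\end{equation*}
We show by induction that each $M_j$ is $\varepsilon$-isotopic to the real part of a nonsingular subvariety rationally equivalent to $Z$. This is trivial for $j=0$. If it holds for $j$, then there are such a subvariety $Z'$ and a diffeomorphism $\theta$ of $X(\R)$, arbitrarily close to the identity, with $\theta(M_j)=Z'(\R)$. The submanifold $\theta(M_{j+1})$ is an elementary modification of $Z'(\R)$, so Lemma~\ref{lem-2-6} applies to it. As $\theta$ is arbitrarily close to the identity, the assertion follows for $M_{j+1}$.
\end{proof}

Corollary~\ref{cor-1-2} is the case $Z=\varnothing$, in which $I=A$. For its last assertion, push the interior of the bounding manifold into $X(\R)\times(0,1)$.

\begin{proof}[Proof of Theorem~\ref{th-1-4}]
Let $\varphi\colon X\to Y$ be a morphism whose restriction to $X(\R)$ is homotopic to $\psi$. By \cite[Lemme~1.5]{J}, there is a torsor $Y'\to Y$ under a vector bundle, with $Y'$ affine. The morphism $\varphi$ lifts to $Y'$ because $X$ is affine. The map $Y'(\R)\to Y(\R)$ is a smooth bundle of affine spaces, so $\psi$ has a smooth lift, and the two lifts are homotopic. Replacing $W$ by its inverse image, we may assume that $Y$ is affine. Next replace $Y$, $W$, $\varphi$, $\psi$ by $X\times Y$, $X\times W$, $(\mathrm{id},\varphi)$, $(\mathrm{id},\psi)$. Then $X$ is a subvariety of $Y$ and $\varphi$ is the inclusion. The set $\psi^{-1}(W(\R))$ has not changed.

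Let $D$ be the Zariski closed set of points of $X\cap W$ at which $X$ and $W$ are not transverse. Suppose that $x\in D$. Choose a chart $(f,h)$ for $W$ in $Y$ with $h(x)\neq0$. Let $t\in\R^c$ be a small constant which is a regular value of $h^{-3}f$ both on $Y\setminus\{h=0\}$ and on $X\setminus\{h=0\}$. By Lemma~\ref{lem-2-2}, the subscheme $W_t$ is nonsingular, and it fails to be transverse to $X$ exactly on $D\cap\{h=0\}$, a proper subset of $D$.

Apply Lemma~\ref{lem-2-3}, with $\tau=0$, at the points of the compact set $\psi(X(\R))$. For small $t$ it shows that $\psi$ is transverse to $W_t(\R)$, and that $\psi^{-1}(W_t(\R))$ is isotopic to $\psi^{-1}(W(\R))$.

After finitely many steps we obtain a nonsingular subvariety $W'$ of $Y$, transverse to $X$, such that $\psi$ is transverse to $W'(\R)$ and $\psi^{-1}(W'(\R))$ is isotopic to $\psi^{-1}(W(\R))$. Then $Z=X\cap W'$ is a nonsingular codimension $c$ subvariety of $X$. A homotopy from $\psi$ to $\varphi$, made transverse to $W'(\R)$, gives a cobordism in $X(\R)$ between $\psi^{-1}(W'(\R))$ and $Z(\R)$. It remains to apply Theorem~\ref{th-1-1}.
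\end{proof}

For Corollary~\ref{cor-1-5} we use the following criterion.

\begin{theorem}[{\cite[Theorem~1.2]{K}, in the form given in \cite[Theorem~2.1]{KK}}]\label{th-2-7}
A smooth map from a compact nonsingular real algebraic variety $V$ into $\SB^p$ is a uniform limit of nice continuous rational maps if the inverse image of one of its regular values is $\varepsilon$-isotopic to a nonsingular Zariski locally closed subvariety of $V$.
\end{theorem}

\begin{proof}[Proof of Corollary~\ref{cor-1-5}]
Regard $V$ as an algebraic subset of $\R^N$, and let $L\subseteq V$ be the given compact nonsingular Zariski closed subvariety. Let $V_\CB$ and $L_\CB$ be the Zariski closures in $\CB^N$. The union of their singular loci has no real point. Let $u$ be the sum of the squares of real generators of its ideal. Then $X=V_\CB\setminus\{u=0\}$ is a nonsingular affine variety with real part $V$, and $L_\CB\cap X$ is a nonsingular subvariety with real part $L$. Now (a) follows from Theorem~\ref{th-1-1}, and (b) follows from (a) and Theorem~\ref{th-2-7}.
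\end{proof}

The last proof uses Thom's method \cite{Th} of testing a cohomology class against the relations satisfied by a Thom class. The second Chern class of a rank $3$ bundle is also the source of the nonsmoothable cycles of Hartshorne, Rees and Thomas \cite{HRT}. Comparing a complex class with the square of a real one is an idea of Akbulut and King, cf.\ \cite{AK3}.

\begin{proof}[Proof of Theorem~\ref{th-1-6}]
All cohomology has coefficients in $\Z/2$. Let $\Gamma$ be the variety of idempotent $40\times40$ matrices of rank $3$, and let $E$ be the vector bundle formed by their images. The variety $\Gamma$ is nonsingular and affine. It is homotopy equivalent to the complex Grassmannian of $3$-planes, and $\Gamma(\R)$ is homotopy equivalent to the real one.

Embed the smooth $4$-manifold $\PB^2(\CB)$ in $\Gamma(\R)$ so that $E$ restricts to the sum of a trivial real line bundle and the real plane bundle underlying the tautological complex line bundle. Let $O$ be a tubular neighborhood. Choose a real polynomial $\rho$ which is positive on $\PB^2(\CB)$ and negative on $\Gamma(\R)$ outside a compact subset of $O$. Such a polynomial is obtained by Weierstrass approximation on a large ball, followed by subtraction of a function like $T$ in the proof of Lemma~\ref{lem-2-4}. After adding a small constant, we may assume that $0$ is a regular value of $\rho\colon\Gamma\to\CB$. Then
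\begin{equation*}
X=\{(\gamma,z)\in\Gamma\times\CB^{24}\mid z_1^2+\cdots+z_{24}^2=\rho(\gamma)\}
\end{equation*}
is a nonsingular affine variety with compact real part. We denote the pullback of $E$ to $X$ by the same letter.

The projection maps $X(\R)$ into $O$ and has a continuous section over $\PB^2(\CB)$. Hence, on $X(\R)$, the real bundle $E$ has a nowhere zero section, and its Stiefel--Whitney classes satisfy
\begin{equation*}
w_1=0,\qquad w_2^2\neq0.
\end{equation*}
Smooth sections of an algebraic vector bundle on $X(\R)$ can be approximated by regular ones, cf.\ \cite[Chapter~12]{BCR}. So $E$ has a nowhere zero regular section, whose orthogonal complement is an algebraic plane bundle. Let $M$ be the zero set of a regular section of this plane bundle transverse to the zero section. Then $M$ is a nonsingular Zariski closed real algebraic subvariety of $X(\R)$ representing $w_2$.

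Over $\CB$, the equation of $X$ can be written $y_1y_1'+\cdots+y_{12}y_{12}'=\rho$. The locus $y_1=\cdots=y_{12}=0$ is a submanifold of complex codimension $12$ in $X$. Its complement is a bundle of affine spaces over $\Gamma\times(\CB^{12}\setminus\{0\})$. Consequently, in degrees at most $22$,
\begin{equation*}
H^*(X)=H^*(\Gamma)=\Z/2\,[c_1,c_2,c_3],
\end{equation*}
where the $c_i$ are the Chern classes of $E$ modulo $2$. The class $c_i$ restricts to $w_i^2$ on $X(\R)$.

Suppose that $Z$ is a nonsingular codimension $2$ subvariety of $X$ whose real part represents $w_2$. Let $u\in H^4(X)$ be the class of $Z$. The manifolds $Z$ and $X(\R)$ meet cleanly along $Z(\R)$, and the excess bundle is isomorphic to the normal bundle of $Z(\R)$ in $X(\R)$. Hence $u$ restricts on $X(\R)$ to the square of the class of $Z(\R)$, that is, to $w_2^2\neq0$. In particular, $u\neq0$.

The class $u$ is the pullback of the Thom class under a map $X\to MU(2)$. The reduced cohomology of $MU(2)$ embeds in $\Z/2\,[a,b]$, where $a$, $b$ have degree $2$, and the Thom class is sent to $ab$. We have $\Sq^2(ab)=ab(a+b)$ and $\Sq^4\Sq^2(ab)=ab(a^3+b^3)$. Since $(a+b)^3=a^3+b^3+ab(a+b)$, it follows that
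\begin{equation}\label{eq-5}
(\Sq^2u)^3=u^2\,(\Sq^4\Sq^2u+u\Sq^2u)\quad\text{in }H^{18}(X).
\end{equation}

Write the $c_i$ as the elementary symmetric polynomials in variables $a_1,a_2,a_3$ of degree $2$. As $c_1^2$ restricts to $w_1^4=0$, we have $u=c_2$ or $u=c_2+c_1^2$. In both cases
\begin{equation*}
\Sq^2u=(a_1+a_2)(a_1+a_3)(a_2+a_3).
\end{equation*}
By \eqref{eq-5} and unique factorization in $\Z/2\,[a_1,a_2,a_3]$, the polynomial $u$ is a product of two of these three linear forms, possibly equal. No such product is symmetric in $a_1,a_2,a_3$, whereas $u$ is. This contradiction completes the proof.
\end{proof}

\end{document}
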